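\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\ldens}{\underline{\operatorname{dens}}\,}
\newcommand{\udens}{\overline{\operatorname{dens}}\,}
\newcommand{\spn}{\operatorname{span}}

\title[Chaos without frequent hypercyclicity]{Chaos without frequent
hypercyclicity on spaces with unconditional decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

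\begin{document}

\begin{abstract}
We prove that $\omega=\C^{\N}$ is the only infinite dimensional complex
Fr\'echet space with an unconditional basis on which chaos implies frequent
hypercyclicity. Every other such space, and every separable complex Banach
space with an unconditional Schauder decomposition, supports a chaotic
operator which is neither $\U$-frequently hypercyclic nor distributionally
chaotic. This answers a question of Menet for these spaces. On the same
spaces we separate $\U$-frequent hypercyclicity, frequent hypercyclicity and
ergodicity. The method is to prescribe the position and length of the
arithmetic progressions along which orbits return.
\end{abstract}

\maketitle

\section{Introduction}

An operator $T$ on a separable Fr\'echet space $X$ is hypercyclic if some
orbit is dense, and chaotic if in addition its periodic points are dense.
Other strengthenings of hypercyclicity measure the size of the return sets
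$N_T(x,U)=\{t\ge0: T^tx\in U\}$. The operator is \emph{frequently
hypercyclic} \cite{BayGri06} if, for some $x$, these sets have positive lower
density for all nonempty open $U$. It is \emph{$\U$-frequently hypercyclic}
\cite{Shk09} if the same holds with upper density. It is \emph{ergodic} if it
has an ergodic invariant Borel probability measure with full support, and
this implies frequent hypercyclicity. We refer to \cite{BayMat09,GroPer11}
for background.

These notions are known to differ. Menet \cite{Men17} found chaotic operators
on $\ell_p$ and $c_0$ which are neither $\U$-frequently hypercyclic nor
distributionally chaotic. On $c_0$ there are $\U$-frequently hypercyclic
operators which are not frequently hypercyclic \cite{BayRuz15}, and
frequently hypercyclic operators which are not ergodic \cite{GriMat14}.
Grivaux, Matheron and Menet \cite{GMM21} obtained chaotic examples of both
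kinds on Hilbert space. All these operators are built from weighted shifts on
the canonical basis. Menet asked how far his phenomenon depends on the space
\cite[Question 2]{Men17}.

\begin{question}\label{q:menet}
Which spaces support a chaotic operator that fails to be $\U$-frequently
hypercyclic, frequently hypercyclic or distributionally chaotic?
\end{question}

Some spaces support no chaotic operator at all \cite{BonMarPer01}. The
general existence theorem is due to de la Rosa, Frerick, Grivaux and Peris
\cite{DFGP12}. It covers the separable complex Fr\'echet spaces that have
either an unconditional basis, or a continuous norm and an unconditional
Schauder decomposition. We settle Question \ref{q:menet} for this whole
class. With the single exception of $\omega$, each of its members supports a
chaotic operator which fails all three properties, as well as chaotic
examples of the two kinds found in \cite{GMM21} (Theorem \ref{main} and
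Corollary \ref{basis}). The class includes $H(\C)$, $H(\mathbb D)$, the space
of rapidly decreasing sequences and Tsirelson's space, none of which contains
$\ell_p$ or $c_0$. It also includes a Banach space on which every operator is
a strictly singular perturbation of a diagonal one \cite{GowMau97}, so that
shifts cannot be used. We do not treat spaces without such a decomposition.

Our construction can be compared with the idea of Cardeccia and Muro \cite{CarMur} of reading
chaos from arithmetic progressions. An orbit which comes close to a periodic
point returns near it along a long progression whose difference is the
period. They proved that on reflexive Banach spaces this is all there is to
chaos: $T$ is chaotic exactly when, for some $x$, each return set contains
arbitrarily long progressions with one common difference. The condition says
nothing about where the progressions lie, and this is what densities measure.
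Here we multiply a periodic orbit by an envelope
$g(t/P)$, with $P$ very large. Each interval on which $g$ is nearly constant
then produces a progression of returns. Its difference comes from the
periodic orbit, while its position and relative length come from $g$.
Moreover, the envelope is generated by a finite rank perturbation of a
diagonal operator, of size $O(1/P)$. The geometry of the space only affects
how large $P$ has to be.

Three ideas come from earlier work. Perturbing a diagonal operator is
the method of \cite{DFGP12}. Menet \cite{Men17} introduced triangular
operators with periodic blocks, in which a block can influence the earlier
ones only by being large most of the time. Our frequently hypercyclic vector
replaces a periodic orbit on a fixed fraction of the next period, as in
\cite{GMM21}.

Section \ref{s:prelim} collects notation and two known theorems. In Section
\ref{s:main} we state the results, describe a general construction, apply it
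twice and then deal with $\omega$. Section \ref{s:final} lists what remains
open.

\section{Preliminaries}\label{s:prelim}

Throughout, $X$ is a separable infinite dimensional complex Fr\'echet space.
We write $\ldens$ and $\udens$ for lower and upper density. An operator $T$
is \emph{distributionally chaotic} if there are an uncountable set
$\Gamma\subset X$ and a neighbourhood $U_0$ of $0$ with the following
property: for all distinct $x,y\in\Gamma$ and every neighbourhood $U$ of $0$,
\[
\udens N_T(x-y,U)=\udens N_T(x-y,X\setminus U_0)=1.
\]

An \emph{unconditional Schauder decomposition} of $X$ is a sequence
$(X_n)_{n\ge1}$ of nonzero closed subspaces such that each $x\in X$ is
uniquely the sum of an unconditionally convergent series $\sum_nQ_nx$ with
$Q_nx\in X_n$. The projections $Q_n$ are continuous. The support of $x$ is
$\{n:Q_nx\neq0\}$. Every bounded sequence $\mu$ defines an operator
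$M_\mu=\sum_n\mu_nQ_n$, and those with $\|\mu\|_\infty\le1$ form an
equicontinuous family.

\begin{definition}
The decomposition is \emph{nondegenerate} if some continuous seminorm is not
identically zero on $X_n$ for infinitely many $n$.
\end{definition}

This is automatic when $X$ has a continuous norm. If an unconditional basis
is degenerate, then every series in the basis vectors is Cauchy, and so $X$
is isomorphic to $\omega$.

Given a nondegenerate decomposition, we fix seminorms
$p=p_1\le p_2\le\cdots$ defining the topology such that
$p_k(M_\mu x)\le\|\mu\|_\infty\,p_k(x)$ and such that the set
$I=\{n: p|_{X_n}\ne0\}$ is infinite. For $n\in I$, the Hahn--Banach theorem
gives $e_n\in X_n$ and $e_n^*\in X^*$ with
\[
e_n^*(e_n)=1,\qquad e_n^*=e_n^*Q_n,\qquad |e_n^*(x)|\le p(x)\quad(x\in X).
\]

Trigonometric polynomials have period $1$, and $S_sg=g(\cdot+s)$. We shall
use the following two results.

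\begin{theorem}[Nazarov \cite{Naz94}]\label{nazarov}
There is an absolute constant $C\ge1$ such that
$\|\Phi\|_\infty\le(C/|E|)^{n-1}\sup_E|\Phi|$ for every trigonometric
polynomial $\Phi$ with at most $n$ nonzero coefficients and every measurable
set $E\subset[0,1)$ of positive measure.
\end{theorem}

\begin{theorem}[Bayart--Matheron \cite{BayMat16}]\label{BM}
Let $T$ be an operator on $X$. Suppose that for every countable subset $D$ of
the unit circle $\mathbb T$, the eigenvectors with eigenvalues in
$\mathbb T\setminus D$ span a dense subspace. Then $T$ is ergodic.
\end{theorem}

\section{Chaotic operators with prescribed return times}\label{s:main}

This section is devoted to the following theorem and its corollary.

\begin{theorem}\label{main}
Suppose that $X$ has a nondegenerate unconditional Schauder decomposition.
Then $X$ supports
\begin{enumerate}
\item[(a)] a chaotic operator which is neither $\U$-frequently hypercyclic
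nor distributionally chaotic;
\item[(b)] a chaotic and $\U$-frequently hypercyclic operator which is not
frequently hypercyclic;
\item[(c)] a chaotic and frequently hypercyclic operator which is not
ergodic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{basis}
If $X$ has an unconditional basis, then each of {\rm(a)}, {\rm(b)} and
{\rm(c)} holds if and only if $X$ is not isomorphic to $\omega$.
\end{corollary}

The three operators come from one construction, which depends on a sequence
of finite dimensional parameters.

\begin{definition}
A \emph{pattern} is a nonzero finite dimensional translation invariant space
$\G$ of trigonometric polynomials, together with a basis
$\ell_1,\dots,\ell_m$ of its dual.
\end{definition}

Fix a dense sequence $(y_k)_{k\ge1}$ of nonzero vectors with finite support.
We build
\[
T=M_\mu+\sum_{b\ge1}K_b
\]
in stages. After stage $b$, the numbers $\mu_n$ will be defined for $n$ in a
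finite set $J_b$, and these sets increase. The operator $K_b$ will have the
form $\sum_{n\in I_b}e_n^*(\cdot)w_n$, where
$I_b\subset I\cap(J_b\setminus J_{b-1})$ and the $w_n$ are supported in
$J_b$. Thus later stages do not change $T$ on $\bigoplus_{n\in J_b}X_n$, and
we may speak of $T$ there. We will also have an integer $P_b$ and a finite
dimensional $T$-invariant subspace $F_b\subset\bigoplus_{n\in J_b}X_n$ such
that
\begin{equation}\label{induction}
\begin{gathered}
e_n\in F_b\ \text{ for } n\in I_1\cup\dots\cup I_b,\\
T^{P_b}=\mathrm{Id}\ \text{ on }F_b,\qquad
\mu_n^{P_b}=1\ \text{ for }n\in J_b.
\end{gathered}
\end{equation}
We start with $J_0=\emptyset$, $F_0=\{0\}$ and $P_0=1$. Stage $b$ has three
steps.

\medskip\noindent\emph{Step 1: adding $y_b$.}
Let $J_b'$ be the union of $J_{b-1}$, $\{b\}$ and the support of $y_b$. Put
$\mu_n=1$ for $n\in J_b'\setminus J_{b-1}$. For $n\in J_b'$, let
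$z_n=Q_ny_b-e_n^*(y_b)e_n$ if $n\in I_1\cup\dots\cup I_{b-1}$, and
$z_n=Q_ny_b$ otherwise. The operators $K_1,\dots,K_{b-1}$ annihilate $z_n$,
so $Tz_n=\mu_nz_n$. Hence
\[
G_b=F_{b-1}+\spn\{z_n:n\in J_b'\}
\]
is invariant, contains $y_b$, and $T^{P_{b-1}}=\mathrm{Id}$ on it. Choose a
basis $u_1,\dots,u_r$ of $G_b$ with
\begin{equation}\label{eigen}
Tu_i=\lambda_iu_i,\qquad \lambda_i^{P_{b-1}}=1,\qquad
\sum_{i=1}^rp_b(u_i)\le1.
\end{equation}

\medskip\noindent\emph{Step 2: the pattern.}
List distinct indices $n(i,a)\in I\setminus J_b'$, for $i\le r$ and all
$a\ge1$, and write $e_{i,a}=e_{n(i,a)}$. Then choose any pattern
$(\G;\ell_1,\dots,\ell_m)$. Only the indices with $a\le m$ are used, and the
others remain free. Put
\[
I_b=\{n(i,a):i\le r,\ a\le m\},\qquad J_b=J_b'\cup I_b,
\]
and $\mu_{n(i,a)}=\lambda_i$ for $a\le m$. For $g\in\G$ define
\[
V_i(g)=\sum_{a=1}^m\ell_a(g)e_{i,a},\qquad U_i(g)=g(0)u_i+V_i(g).
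\]

\medskip\noindent\emph{Step 3: the period.}
Let $g^1,\dots,g^m$ be the basis of $\G$ dual to $(\ell_a)$. For a multiple
$P_b$ of $2P_{b-1}$, put
\[
w_{n(i,a)}=\lambda_iU_i\big(S_{1/P_b}g^a-g^a\big),\qquad
K_b=\sum_{n\in I_b}e_n^*(\cdot)w_n .
\]
Since $\G$ is finite dimensional, for all large $P_b$ we have
$\sum_{n\in I_b}p_b(w_n)\le2^{-b-1}$ and
\begin{equation}\label{slow}
|g(t/P_b)-g(0)|\le2^{-b}\max_a|\ell_a(g)|
\qquad(g\in\G,\ 0\le t\le P_{b-1}).
\end{equation}
We fix such a $P_b$. We are free to take it larger, and divisible by any
given integer. Now
\[
TU_i(g)=\lambda_iU_i(g)+\lambda_iU_i(S_{1/P_b}g-g)=\lambda_iU_i(S_{1/P_b}g),
\]
so $F_b=G_b+\sum_iU_i(\G)$ satisfies \eqref{induction}. Writing
$V_i(g)=U_i(g)-g(0)u_i$, we get the basic formula
\begin{equation}\label{orbit}
T^tV_i(g)=\lambda_i^t\Big[\big(g(t/P_b)-g(0)\big)u_i
+V_i\big(S_{t/P_b}g\big)\Big].
\end{equation}

\medskip
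This ends the construction. We have $\bigcup_bJ_b=\N$ and
$p_k(K_bx)\le2^{-b-1}p(x)$ for $b\ge k$, so $T$ is a continuous operator on
$X$. Every $y_k$ is periodic, with $T^{P_{k-1}}y_k=y_k$. Therefore $T$ is
chaotic as soon as it is hypercyclic.

When several stages are involved we add the stage as a first subscript. Given
$x\in X$, let $g_{b,i}\in\G_b$ be determined by
$\ell_{b,a}(g_{b,i})=e_{b,i,a}^*(x)$ for all $a$. Note that
$|\ell_{b,a}(g_{b,i})|\le p(x)$. Put
\[
\Delta_b(t)=\max_i|g_{b,i}(t/P_b)-g_{b,i}(0)|.
\]
This quantity bounds the influence of stage $b$ on the earlier coordinates.

\begin{lemma}\label{influence}
Let $x\in X$.
\begin{enumerate}
\item For all $j,i,a$ and every integer $t\ge0$,
\[
p(T^tx)\ge\big|\ell_{j,a}(S_{t/P_j}g_{j,i})\big|-\sum_{b>j}\Delta_b(t).
\]
\item Suppose that $\sum_b\sup_t\Delta_b(t)<\infty$. If $\varphi\in X^*$ and
$\varphi=\varphi Q_n$ for some $n$, then $(\varphi(T^tx))_{t\ge0}$ is a
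uniform limit of periodic sequences. In particular, $x$ is not hypercyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vector inert if it is annihilated by $e_n^*$ for all
$n\in\bigcup_bI_b$. The operator $M_\mu$ preserves inert vectors, so
$T^t=M_\mu^t$ on them. Let $R_j=\sum_{n\in J_j}Q_n$ and
\[
x_b=\sum_{n\in I_b}e_n^*(x)e_n=\sum_iV_{b,i}(g_{b,i}).
\]
Then $R_jx$ is the sum of $x_1+\dots+x_j\in F_j$ and an inert vector
supported in $J_j$. By \eqref{induction}, it is a periodic point. For $c>j$,
the vector $R_cx-R_jx$ is the sum of $x_{j+1}+\dots+x_c$ and an inert vector
supported outside $J_j$.

Let $\varphi=\varphi Q_n$ with $n\in J_j$. Then $\varphi$ vanishes on the
orbit of this last inert vector, and on $V_{b,i}(\G_b)$ for $b>j$. Since
$R_cx\to x$, formula \eqref{orbit} gives
\[
\varphi(T^tx)=\varphi(T^tR_jx)+\sum_{b>j}\sum_i\lambda_{b,i}^t
\big(g_{b,i}(t/P_b)-g_{b,i}(0)\big)\varphi(u_{b,i}).
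\]
If $|\varphi|\le Ap_k$ and $j\ge k$, it follows from \eqref{eigen} that
\[
|\varphi(T^tx)-\varphi(T^tR_jx)|\le A\sum_{b>j}\Delta_b(t).
\]
Letting $j\to\infty$ proves (2). For (1), take $\varphi=e_{j,i,a}^*$, so that
$A=k=1$. This functional vanishes on $G_j$ and on inert vectors. Hence
$\varphi(T^tR_jx)=\varphi(T^tx_j)
=\lambda_{j,i}^t\ell_{j,a}(S_{t/P_j}g_{j,i})$.
\end{proof}

\subsection{Return sets of density zero}

For part (a) we use envelopes with a single frequency. They are so rigid that
progressions of returns must be short compared with their starting time. This
rests on an elementary count.

\begin{lemma}\label{sine}
Let $h(t)=A\cos(2\pi t/P)+B\sin(2\pi t/P)$ with $A,B\in\C$. Let $\tau>0$,
$W=\max_{[0,\tau]}|h|>0$ and $0<\varepsilon\le1/2$. Then
\[
\#\{t\in[0,\tau]\cap\Z:|h(t)|\le\varepsilon W\}
\le14\varepsilon\tau+2\tau/P+2.
\]
\end{lemma}

\begin{proof}
We may assume that the set is nonempty and, after multiplying $h$ by a
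unimodular constant, that $\operatorname{Re}h$ takes the value $W$ on
$[0,\tau]$. Write $\operatorname{Re}h(t)=\rho\sin(2\pi(t-t_0)/P)$, so that
$\rho\ge W$. This function varies by at least $W/2$ on $[0,\tau]$, whence
$W/2\le2\pi\rho\tau/P$. Thus $L=PW/\rho$ is at most $\min(P,4\pi\tau)$.

Let $Z=t_0+\frac P2\Z$. Since
$|\operatorname{Re}h(t)|\ge(4\rho/P)\operatorname{dist}(t,Z)$, each $t$ in
our set is within $\varepsilon L/4\le P/8$ of a point of $Z$. At most
$2\tau/P+2$ points of $Z$ are involved, and each accounts for at most
$\varepsilon L/2+1$ integers. The total is at most
$\varepsilon\tau+4\pi\varepsilon\tau+2\tau/P+2$.
\end{proof}

At stage $b$ we take the pattern
\[
\G=\spn\{\cos2\pi s,\ \sin2\pi s\},\qquad
\ell_1(g)=8^bg'(0),\qquad \ell_2(g)=\eta\, g(0),
\]
with $\eta>0$. For $y=\sum_ic_iu_i\in G_b$, put
\[
Z_by=-\frac12\sum_ic_iV_i(\cos2\pi s)=-\frac\eta2\sum_ic_ie_{i,2}.
\]
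We choose $\eta$ so small that $p_b(Z_by_k)\le1/b$ for all $k\le b$. In Step
3 we also require that
\begin{equation}\label{second}
8^b\|g''\|_\infty\le P_b\max(|\ell_1(g)|,|\ell_2(g)|)\qquad(g\in\G).
\end{equation}

\begin{proposition}\label{dichotomy}
The resulting operator $T$ is chaotic, and every $x\in X$ satisfies one of
the following conditions.
\begin{enumerate}
\item[i)] For all $n$ and all $\varphi=\varphi Q_n\in X^*$, the sequence
$(\varphi(T^tx))_t$ is a uniform limit of periodic sequences.
\item[ii)] For every $R>0$, the set $\{t:p(T^tx)\le R\}$ has density zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $P_b/2$ is a multiple of $P_{b-1}$, formula \eqref{orbit} gives
$T^{P_b/2}Z_by=y-Z_by$ for $y\in G_b$. Fix $k,l$ and, for large $b$, put
$v_b=y_l+Z_b(y_k-y_l)$. Then $v_b\to y_l$ and, for each fixed $j\ge0$,
\[
T^{P_b/2+jP_{k-1}}v_b=y_k-T^{jP_{k-1}}Z_b(y_k-y_l)\longrightarrow y_k .
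\]
So points close to $y_l$ visit any neighbourhood of $y_k$ along arbitrarily
long progressions of difference $P_{k-1}$. This is the transitivity condition
of \cite{CarMur}. By Birkhoff's transitivity theorem $T$ is hypercyclic, and
hence chaotic.

Now fix $x$. For real $t,\tau\ge0$ put
\[
h_{b,i}(t)=\ell_{b,1}(S_{t/P_b}g_{b,i})=8^bg_{b,i}'(t/P_b),\qquad
W_b(\tau)=\max_i\max_{[0,\tau]}|h_{b,i}|.
\]
By \eqref{second}, $W_b(\tau)\le(1+\tau)p(x)$. Integrating $g_{b,i}'$ from
$0$ to the fractional part of $t/P_b$ gives
\begin{equation}\label{price}
\Delta_b(t)\le8^{-b}W_b(\tau)\qquad(0\le t\le\tau).
\end{equation}
If $\sup_{b,\tau}2^{-b}W_b(\tau)<\infty$, then
$\sup_t\Delta_b(t)=O(4^{-b})$, and Lemma \ref{influence}(2) gives i).

Suppose instead that this supremum is infinite. For each $\tau$, the sequence
$2^{-b}W_b(\tau)$ tends to $0$ as $b\to\infty$, so it attains its maximum at
some $j=j(\tau)$. This maximum tends to infinity with $\tau$, while each
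$W_b$ is a bounded function. Hence $j(\tau)\to\infty$ and
$W:=W_j(\tau)\to\infty$. By \eqref{price} and the choice of $j$,
\[
\sum_{b>j}\Delta_b(t)\le\sum_{b>j}8^{-b}2^{b-j}W\le8^{-j}W
\qquad(0\le t\le\tau).
\]
Choose $i$ with $\max_{[0,\tau]}|h_{j,i}|=W$. If $t\le\tau$ and
$p(T^tx)\le R$, Lemma \ref{influence}(1) shows that
$|h_{j,i}(t)|\le\varepsilon W$, where $\varepsilon=R/W+8^{-j}$. As
$\tau\to\infty$ we have $\varepsilon\to0$ and $P_j\to\infty$. By Lemma
\ref{sine}, the number of such $t$ is $o(\tau)$. This is ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
A hypercyclic vector cannot satisfy i). It therefore satisfies ii), and $T$
is not $\U$-frequently hypercyclic.

Let $x\ne0$. We claim that $\udens N_T(x,U)<1$ for some neighbourhood $U$ of
$0$, which rules out distributional chaos. This is clear in case ii). In case
i), take $\varphi=\varphi Q_n$ with $\varphi(x)=1$. There is $P\ge1$ such
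that $|\varphi(T^{jP}x)-1|<1/2$ for all $j$. For $U=\{|\varphi|<1/2\}$ we get
$\udens N_T(x,U)\le1-1/P$.
\end{proof}

\subsection{Frequent hypercyclicity and ergodicity}

We now allow envelopes which are nearly constant on intervals. This yields
progressions whose length is proportional to their starting time. Fix numbers
$\gamma_b\le1/18$ which are reciprocals of integers. Let $\kappa(b)$ be the
integer $k$ such that $b\equiv2^{k-1}\pmod{2^k}$. Then $\kappa(b)\le b$, and
the value $k$ occurs once in every $2^k$ consecutive stages. Along with $T$
we construct vectors $v_b\in F_b$, starting from $v_0=0$.

Consider stage $b$, after the indices $n(i,a)$ have been listed. Write
$\gamma=\gamma_b$ and
\[
y_{\kappa(b)}-v_{b-1}=\sum_ic_iu_i\in G_b.
\]
With $C$ as in Theorem \ref{nazarov}, choose an integer $q\ge1/\gamma$ such
that
\[
\theta=(C/\gamma)^{2/q}\cos^2(\pi\gamma/2)<1.
\]
Let $\sigma_1,\dots,\sigma_{m_0}$ be the multiples of $1/q$ in
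$[4\gamma,1-2\gamma]$. Modulo $1$, at most $6\gamma q+1\le7\gamma q$
multiples of $1/q$ are left out. For an integer $d\ge q$, let $\G$ be the
space of trigonometric polynomials of degree at most $d$, and put
\[
\Lambda=(C/\gamma)^{2d/q},\qquad M=4^b\sqrt q\,\Lambda,\qquad
\ell_a(g)=Mg(\sigma_a)\quad(a\le m_0).
\]
These functionals are linearly independent. Complete them to a basis of the
dual of $\G$, and multiply the added functionals by a number $\eta>0$. This
is our pattern. It remains to choose $d$ and $\eta$, and it is important that
$m_0$ does not depend on $d$.

Let $\chi\in\G$ be the convolution on $\R/\Z$ of the indicator function of
$[3\gamma/2,7\gamma/2]$ with the kernel
$\cos^{2d}(\pi s)/\int_0^1\cos^{2d}(\pi u)\,du$. The integral equals
$4^{-d}\binom{2d}{d}\ge1/(2d+1)$. Hence, with
$\varepsilon_d=(2d+1)\cos^{2d}(\pi\gamma/2)$,
\[
0\le\chi\le\varepsilon_d\ \text{ on }[4\gamma,1+\gamma],\qquad
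1-\varepsilon_d\le\chi\le1\ \text{ on }[2\gamma,3\gamma].
\]
If $s\in[0,3\gamma]$ and $a\le m_0$, then $s+\sigma_a\in[4\gamma,1+\gamma]$,
and so
\[
|\ell_a(S_s\chi)|\le M\varepsilon_d=4^b\sqrt q\,(2d+1)\theta^d .
\]
The right hand side tends to $0$ as $d\to\infty$. We may therefore choose
first $d$, and then $\eta$, so that
\begin{equation}\label{choice}
\sum_i|c_i|\big(2\varepsilon_d+p_b(V_i(S_s\chi))\big)\le2^{-b}
\qquad(0\le s\le3\gamma).
\end{equation}
In Step 3 we take $P_b\ge4d/\gamma$, divisible by $q$, and such that
$\gamma P_b$ is a multiple of $P_{b-1}$. Finally we put
$v_b=v_{b-1}+\sum_ic_iV_i(\chi)$.

By \eqref{orbit}, with $s=t/P_b$,
\[
T^tv_b=T^tv_{b-1}+(\chi(s)-\chi(0))\,T^t(y_{\kappa(b)}-v_{b-1})
+\sum_ic_i\lambda_i^tV_i(S_s\chi).
\]
Also $p_b(T^t(y_{\kappa(b)}-v_{b-1}))\le\sum_i|c_i|$, by \eqref{eigen}. So
\eqref{choice} gives
\begin{align}
p_b(T^tv_b-T^tv_{b-1})&\le2^{-b}
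&&\text{if } t/P_b\in[0,\gamma_b]+\Z,\label{keep}\\
p_b(T^tv_b-T^ty_{\kappa(b)})&\le2^{-b}
&&\text{if } t/P_b\in[2\gamma_b,3\gamma_b]+\Z.\label{switch}
\end{align}
Taking $t=0$ in \eqref{keep}, we see that $(v_b)$ converges to some $v\in X$.

\begin{proposition}\label{visits}
The vector $v$ is $\U$-frequently hypercyclic for $T$. If the sequence
$(\gamma_b)$ is constant, then $v$ is frequently hypercyclic.
\end{proposition}

\begin{proof}
Let $U$ be a nonempty open set. Choose $y_k\in U$ and put $P=P_{k-1}$, so
that $T^Py_k=y_k$. For all large $b$, the set $U$ contains every $y$ with
$p_b(y-y_k)\le2^{1-b}$. For $b$ with $\kappa(b)=k$ and for $c\ge b$, let
$A_{b,c}$ be the set of multiples $t\ge0$ of $P$ such that
\[
t/P_b\in[2\gamma_b,3\gamma_b)+\Z,\qquad
t/P_l\in[0,\gamma_l)+\Z\quad(b<l\le c).
\]
Each $\gamma_lP_l$ is a multiple of $P_{l-1}$, and $P$ divides $P_{b-1}$.
Hence $A_{b,c}$ has period $P_c$ and density $\gamma_b\cdots\gamma_c/P$. If
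$t\in A_{b,c}$ and $t\le\gamma_{c+1}P_{c+1}$, then \eqref{switch} applies at
stage $b$ and \eqref{keep} applies at every later stage. Thus
$p_b(T^tv-y_k)\le2^{1-b}$, and for large $b$ we obtain
\begin{equation}\label{inclusion}
A_{b,c}\cap[0,\gamma_{c+1}P_{c+1}]\subset N_T(v,U).
\end{equation}

Taking $c=b$, we find that $N_T(v,U)$ contains the progression of difference
$P$ which fills $[2\gamma_bP_b,3\gamma_bP_b)$, for infinitely many $b$. So
$\udens N_T(v,U)\ge1/(3P)$.

Suppose now that $\gamma_b=\gamma$ for all $b$. Given a large $\tau$, define
$c$ by $P_c\le\tau<P_{c+1}$, and take $b\in(c-2^k,c]$ with $\kappa(b)=k$. The
number $\tau'=\min(\tau,\gamma P_{c+1})$ is at least $P_c$ and at least
$\gamma\tau$. So the complete periods of $A_{b,c}$ inside $[0,\tau')$ have
total length at least $\gamma\tau/2$. By \eqref{inclusion},
\[
\#\big(N_T(v,U)\cap[0,\tau]\big)\ge\frac{\gamma\tau}2\cdot
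\frac{\gamma^{2^k}}{P}.
\]
Therefore $\ldens N_T(v,U)>0$.
\end{proof}

The next result applies to all hypercyclic vectors, and not only to $v$.

\begin{proposition}\label{obstruction}
For every hypercyclic vector $x$ of $T$ and every $R>0$,
\[
\ldens\{t:p(T^tx)\le R\}\le9\limsup_b\gamma_b.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{influence}(2), there are infinitely many $j$ such that some
$g=g_{j,i}$ satisfies $\|g\|_\infty>2^{-j}$. Fix one of them, and let
$\gamma,q,d,\Lambda,M$ refer to stage $j$. Put $\delta=2^{-j}/\Lambda$ and
\[
\Phi(s)=\sum_{a=0}^{q-1}|g(s+a/q)|^2,\qquad
E=\{s\in\R/\Z:\Phi(s)\le\delta^2\}.
\]
The frequencies of $\Phi$ are multiples of $q$ in $[-2d,2d]$, so there are at
most $4d/q+1$ of them. If $|E|\ge\gamma$, Theorem \ref{nazarov} would give
$\|g\|_\infty^2\le\|\Phi\|_\infty\le\Lambda^2\delta^2=4^{-j}$. Hence
$|E|<\gamma$. The real polynomial $\Phi-\delta^2$ has at most $4d$ zeros, so
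$E$ is a union of at most $4d$ arcs. Consequently, at most
$\gamma P_j+4d\le2\gamma P_j$ integers $t\in[0,P_j)$ satisfy $t/P_j\in E$.

Since $\Phi$ has period $1/q$, the remaining integers split into full
progressions $\{t_0+cP_j/q:0\le c<q\}$. For each of them there is $a$ with
$|g(t_0/P_j+a/q)|>\delta/\sqrt q$. If $t=t_0+cP_j/q$, this value of $g$ is
$g(t/P_j+(a-c)/q)$. For all but at most $7\gamma q$ values of $c$, the point
$(a-c)/q$ is congruent modulo $1$ to some $\sigma_{a'}$, and then
\[
|\ell_{j,a'}(S_{t/P_j}g)|>M\delta/\sqrt q=2^j.
\]
For $t\le P_j$ we have $\sum_{b>j}\Delta_b(t)\le p(x)$, by \eqref{slow}. Thus
Lemma \ref{influence}(1) gives $p(T^tx)>2^j-p(x)$ for all but at most
$9\gamma_jP_j$ integers $t\in[0,P_j)$. Since $j$ can be taken arbitrarily
large, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
For (b), take $\gamma_b=1/(b+17)$. By Proposition \ref{visits}, $T$ is
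$\U$-frequently hypercyclic, and hence chaotic. By Proposition
\ref{obstruction}, every hypercyclic vector visits $\{p<1\}$ with lower
density zero.

For (c), take $\gamma_b=1/18$. Then $T$ is frequently hypercyclic and
chaotic. Suppose that $\nu$ is an ergodic measure with full support, and
choose $R$ with $\nu(\{p\le R\})>1/2$. By the pointwise ergodic theorem,
almost every vector is hypercyclic and visits $\{p\le R\}$ with density
greater than $1/2$. This contradicts Proposition \ref{obstruction}.
\end{proof}

\begin{remark}
If $X$ is a Banach space, we may take all the $p_k$ equal to one equivalent
norm. Then $M_\mu$ is a surjective isometry and $\sum_bK_b$ has nuclear norm
at most $1/2$. So the three operators are invertible. On $\ell_2$ they are
trace class perturbations of diagonal unitary operators.
\end{remark}

\subsection{The space $\omega$}

Corollary \ref{basis} follows from Theorem \ref{main} and the next
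proposition. The latter may well be known, and we include a proof for
completeness.

\begin{proposition}
Every hypercyclic operator on $\omega$ is ergodic and distributionally
chaotic.
\end{proposition}

\begin{proof}
The dual $\omega^*$ has countable dimension, and $\omega$ is its full
algebraic dual. So a functional annihilates $\ker(T-\lambda)$ if and only if
it lies in the range of $T^*-\lambda$. Since $T$ is hypercyclic, $T^*$ has no
eigenvalues, and $f(T^*)$ is injective for every nonzero polynomial $f$.

Let $\psi\neq0$, and suppose that $\psi=(T^*-\lambda)\psi_\lambda$ for all
$\lambda$ in a set $L$. The $\psi_\lambda$ are linearly independent. Indeed,
applying $\prod_\lambda(T^*-\lambda)$ to a finite relation
$\sum_\lambda c_\lambda\psi_\lambda=0$ shows that the polynomial
$\sum_\lambda c_\lambda\prod_{\lambda'\ne\lambda}(z-\lambda')$ is zero, so
every $c_\lambda$ is zero. Hence $L$ is countable. It follows that the
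eigenvectors with eigenvalues in any given uncountable set span a dense
subspace. By Theorem \ref{BM}, $T$ is ergodic.

It also follows that the space $Y$ of vectors whose orbit tends to $0$ is
dense, and that there is an eigenvector $u$ with eigenvalue of modulus
greater than $1$. Choose $\psi\in\omega^*$ with $\psi(u)\ne0$, and a
decreasing basis $(U_k)$ of open neighbourhoods of $0$. Let $O_k$ be the set
of $x$ such that, for some integer $\tau\ge k$, more than $(1-1/k)\tau$ of
the vectors $x,Tx,\dots,T^{\tau-1}x$ lie in $U_k$. Define $O_k'$ in the same
way, with $\{|\psi|>k\}$ in place of $U_k$. These sets are open. They are
dense, because $O_k\supset Y$ and $O_k'\supset Y+cu$ for every $c\neq0$. By
Baire's theorem there is $x\in\bigcap_k(O_k\cap O_k')$. The definition of
distributional chaos then holds with $\Gamma=\C x$ and $U_0=\{|\psi|<1\}$.
\end{proof}

\section{Final comments and questions}\label{s:final}

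The decomposition served two purposes in the proof. It let us assign a
prescribed eigenvalue to a new subspace, and it supplied the equicontinuous
functionals $e_n^*$. Without it we do not have a full answer to Question
\ref{q:menet}.

\begin{question}
If a Banach space supports a chaotic operator, must it support one which is
not frequently hypercyclic?
\end{question}

Complex scalars cannot simply be dropped from Theorem \ref{main}, since some
real Banach spaces with an unconditional basis support no chaotic operator
\cite{DFGP12}. The conclusion does pass to every real space isomorphic to the
underlying real space of a complex space covered by the theorem.

Menet \cite{Men22} constructed an invertible frequently hypercyclic operator
on $\ell_1$ whose inverse is not frequently hypercyclic. Our patterns do not
distinguish the two directions of time.

\begin{question}
Does such an operator exist on every complex Banach space with an
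unconditional basis?
\end{question}

We close with the implications that always hold among \emph{chaotic}
operators:
\[
\text{ergodic}\ \Longrightarrow\
\begin{array}{c}\text{frequently}\\ \text{hypercyclic}\end{array}
\ \Longrightarrow\
\begin{array}{c}\U\text{-frequently}\\ \text{hypercyclic}\end{array}
\ \Longrightarrow\ \text{hypercyclic}.
\]
On $\omega$ all three arrows can be reversed. On every other space covered by
the existence theorem of \cite{DFGP12}, none of them can.

\end{document}
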